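\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathsf{E}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\begin{center}
{\Large\bf CRITICAL INVARIANT MASS FOR THE DISENTANGLEMENT OF SINGLET PAIRS BY THE RELATIVISTIC SPIN ROTATION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Pairs of spin-$s$ particles with arbitrary nonzero masses are considered, each pair having total spin zero in its own c.m.s. In the laboratory the relativistic spin rotation admixes nonzero total spins, and the average over momenta can make the spin state separable. The exact critical invariant mass for this effect is found for every $s$. Up to this mass the state is entangled for any momentum distribution, while at any larger mass there is an explicit distribution which makes it separable. The critical mass is expressed through the largest zero of a Chebyshev polynomial for coplanar momenta, and of a Jacobi polynomial for colinear and for arbitrary pair velocities. For particles of equal mass $M$ it grows linearly with $s$ in the first two cases. In the third case it lies between $2\sqrt2\,M$ and $4M$ for all spins, and tends to $4M$ as $s\to\infty$.
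\end{abstract}

\section{Introduction}

When the spin of a massive particle is referred to its rest frame, a Lorentz transformation turns it through an angle which depends on the particle momentum \cite{wig,sta}. Two particles in relative motion are turned through different angles, so their total spin depends on the observer. Lednicky, Lyuboshitz and Lyuboshitz \cite{lll} calculated the resulting singlet and triplet fractions for two spin-1/2 particles of definite momenta and gave a closed expression for the mixing factor at equal masses (see also \cite{tu}).

At definite momenta this mixing is a local unitary transformation and leaves the entanglement unchanged. If the momenta are distributed and are not recorded, it acts as noise \cite{pst}. Gingrich and Adami \cite{ga} showed that a boost can then destroy the entanglement of two spins 1/2. Later papers treated Werner states in narrow Gaussian packets \cite{lms}, discrete momentum distributions \cite{fri,pd}, and higher spins with two-valued momenta \cite{cn}. The same rotations enter the analysis of top-quark pairs \cite{chl}. Recently Hance and Campos Delgado \cite{hc} expressed the axially symmetric spin-$s$ noise through $2s$ moments of the rotation angle distribution and found contextuality and Bell thresholds for Gaussian packets.

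The known thresholds refer to particular momentum distributions. Here we ask how fast the relative motion must be before \emph{any} distribution, seen from \emph{any} frame, can disentangle a singlet. For $s=1/2$ this can be settled with the singlet fraction alone. For higher spins one needs a separability criterion, and already for $s=3/2$ the positivity of the partial transpose is insufficient even for rotationally invariant states \cite{bre} (see also \cite{sch}). Nevertheless, the question has an exact answer for all spins and masses:
\begin{equation}\label{main}
W_*^2=(M_1-M_2)^2+\frac{4M_1M_2}{1-x_*^2}.
\end{equation}
Here $W_*$ is the critical invariant mass and $x_*$ is the largest zero of a polynomial of degree $2s+1$, specified in Section 3. For equal masses $x_*$ is the critical c.m.s.\ velocity of each particle. To our knowledge this threshold has not been obtained before.

In Section 2 the mixing factor of Ref.~\cite{lll} is extended to unequal masses and bounded over all frames. In Section 3 the ensembles of pairs are defined. Necessary conditions and sufficient conditions of separability are derived in Section 4. In Section 5 they are shown to meet at the mass (\ref{main}), whose dependence on the spin is studied in Section 6. Section 7 lists the conclusions.

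\section{Relative spin rotation for arbitrary masses}

We set $c=1$. Consider two distinguishable particles with masses $M_1,M_2>0$, c.m.s.\ momenta $\pm{\bf k}$, c.m.s.\ speeds $v_1,v_2$ and invariant mass $W$. Let ${\bf v}$ be the laboratory velocity of the pair and $\theta\in[0,\pi]$ the angle between ${\bf k}$ and ${\bf v}$. The Lorentz factors corresponding to $v,v_i$ are $\gamma,\gamma_i$.

At the transition to the laboratory both spins rotate around the unit vector ${\bf a}\parallel[{\bf kv}]$. The formulas for $\sin\omega_i$ and $\cos\omega_i$ in Refs.~\cite{sta,lll} give for the two angles
\[
\tan\frac{\omega_i}{2}=\frac{\pm\gamma\gamma_i\,vv_i\sin\theta}
{(1+\gamma)(1+\gamma_i)\pm\gamma\gamma_i\,vv_i\cos\theta},
\]
with the upper sign for $i=1$. Put $t=\gamma v/(\gamma+1)$, $t_i=\gamma_iv_i/(\gamma_i+1)$ and $w=te^{i\theta}$. Then $\omega_1=2\arg(1+t_1w)$ and $\omega_2=2\arg(1-t_2w)$, so that
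\begin{equation}\label{Om}
\Omega\equiv\omega_1-\omega_2=2\arg\frac{1+t_1w}{1-t_2w},\qquad
\kappa\equiv\sin^2\frac{\Omega}{2}.
\end{equation}
The quantity $\kappa$ is the mixing factor of Ref.~\cite{lll}.

The fractional linear function in (\ref{Om}) maps the circle $|w|=t$ onto a circle in the right half-plane. The ends of its real diameter are $(1-tt_1)/(1+tt_2)$ and $(1+tt_1)/(1-tt_2)$. The sine of the largest argument on this circle is the ratio of its radius to the abscissa of its centre. Therefore, as $\theta$ varies, $\sqrt\kappa$ takes exactly the values
\begin{equation}\label{range}
0\le\sqrt\kappa\le\frac{t\,(t_1+t_2)}{1+t^2t_1t_2}.
\end{equation}
For ${\bf k}\ne0$ the right-hand side strictly increases with $t$ and tends to $\tau=(t_1+t_2)/(1+t_1t_2)$ as $v\to1$. Since $t_i$ is the hyperbolic tangent of half the c.m.s.\ rapidity,
\begin{equation}\label{tau}
\tau^2=\frac{\gamma_{12}-1}{\gamma_{12}+1}
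=\frac{W^2-(M_1+M_2)^2}{W^2-(M_1-M_2)^2},
\end{equation}
where $\gamma_{12}$ is the Lorentz factor of one particle in the rest frame of the other. Thus the values of $\kappa$ in all possible frames fill the interval $[0,\tau^2)$. For equal masses $\tau=v_1$.

\section{Spin state of an ensemble of singlet pairs}

Let both particles have spin $s\ge1/2$, and put $n=2s$, $N=2s+1$. The singlet
\[
|0\rangle=\frac1{\sqrt N}\sum_m(-1)^{s-m}|m,-m\rangle
\]
is unchanged by a common rotation of the two spins. A pair which is a singlet in its c.m.s.\ therefore has the laboratory spin state $(\hat D\otimes\hat I)|0\rangle$, where $\hat D$ is the spin-$s$ matrix of the rotation by $\Omega$ around ${\bf a}$. For $s=1/2$ its singlet fraction is $1-\kappa$. By (\ref{tau}), the greatest lower bound of this fraction over all frames is $4M_1M_2/[W^2-(M_1-M_2)^2]$.

By an ensemble we mean any probability distribution of the laboratory momenta, each pair being a singlet in its own c.m.s. With $\E$ denoting the average over this distribution, the spin density matrix is
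\begin{equation}\label{rho}
\hat\rho=\E\,\big[(\hat D\otimes\hat I)|0\rangle\langle0|(\hat D\otimes\hat I)^\dagger\big].
\end{equation}
The trace over momenta removes the interference between different momenta, so (\ref{rho}) describes coherent wave packets as well as mixtures. We distinguish three classes of ensembles.
\begin{itemize}
\item[I.] All laboratory momenta lie in the $xy$ plane. Then ${\bf a}=\pm\hat{\bf z}$.
\item[II.] All pair velocities ${\bf v}$ are parallel or antiparallel to the $z$ axis, and ${\bf k}$ is arbitrary. Then ${\bf a}\perp\hat{\bf z}$. An ensemble with a definite c.m.s.\ is of this class in every frame, for a suitable choice of $z$.
\item[III.] Both ${\bf v}$ and ${\bf k}$ are arbitrary.
\end{itemize}

To each class we assign a probability measure $d\mu\propto(1-x^2)^\alpha|x|^{2\beta+1}dx$ on $[-1,1]$, with
\begin{equation}\label{ab}
(\alpha,\beta)=\Big(-\frac12,-\frac12\Big),\quad(0,0),\quad\Big(n-\frac12,\frac12\Big)
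\end{equation}
for the classes I, II, III, respectively. Let $G_j(x)$ be its orthonormal polynomials with positive leading coefficients. In terms of Jacobi polynomials, up to positive factors,
\begin{equation}\label{G}
G_{2l}(x)\propto\pi_l(x^2)\equiv P_l^{(\alpha,\beta)}(2x^2-1),\qquad
G_{2l+1}(x)\propto xP_l^{(\alpha,\beta+1)}(2x^2-1).
\end{equation}
The number $x_*$ in Eq.~(\ref{main}) is the \underline{largest zero of $G_{n+1}$}.

We shall use the partial transposition test \cite{per}. Define $\hat Y|m\rangle=(-1)^{s-m}|-m\rangle$, and let $\tilde\rho$ be the transpose of $(\hat I\otimes\hat Y^\dagger)\hat\rho(\hat I\otimes\hat Y)$ with respect to the second spin. The partial transpose of $\hat\rho$ is nonnegative if and only if $\tilde\rho\ge0$. Also, $\hat\rho$ is separable if and only if $\tilde\rho$ is a mixture of product states. For the singlet $\tilde\rho=\hat F/N$, where $\hat F$ exchanges the two spins. Hence
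\begin{equation}\label{pt}
\begin{aligned}
\tilde\rho&=\frac1N\,\E\big[(\hat D\otimes\hat I)\hat F(\hat D\otimes\hat I)^\dagger\big],\\
\langle m_1m_2|\tilde\rho|m_1'm_2'\rangle&=\frac1N\,\E\big[D_{m_1m_2'}D^*_{m_1'm_2}\big].
\end{aligned}
\end{equation}

\section{Separability conditions for two spin-$s$ particles}

We establish two properties for each of the three classes.

\medskip\noindent
(A) \emph{If $\tilde\rho\ge0$, then $\E\,\pi_l(\kappa)\ge0$ for $l=1,\dots,n$.}

\medskip\noindent
(B) \emph{Let ${\bf a}$ be independent of $\Omega$ and uniformly distributed over the directions allowed in the class. If $\E\,\pi_l(\kappa)=0$ for $l=1,\dots,n$, then $\hat\rho$ is separable.}

\medskip\noindent
The equalities in (B) mean that the first $n$ moments of $\kappa$ coincide with those of $x^2$ under $\mu$.

Below, $\hat T_{LM}$ ($0\le L\le n$, $|M|\le L$) are the irreducible tensor operators of spin $s$, normalized by $\tr(\hat T_{LM}^\dagger\hat T_{L'M'})=\delta_{LL'}\delta_{MM'}$. The standard properties of these operators and of the Wigner functions $d_{mm'}$ are taken from Ref.~\cite{vmk}.

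\subsection{Coplanar momenta}

In this class $\pi_l(\kappa)$ is a positive multiple of $(-1)^l\cos l\Omega$. The matrix $\hat D$ is diagonal, and the only nonzero elements in (\ref{pt}) are
\[
\langle mm'|\tilde\rho|m'm\rangle=N^{-1}\,\E\,e^{\mp i(m-m')\Omega},
\]
where the sign depends on the direction of ${\bf a}$.

For $m\ne m'$ the diagonal elements on $|mm'\rangle$ and $|m'm\rangle$ vanish. So $\tilde\rho\ge0$ forces the element connecting these vectors to vanish too. Its real part gives $\E\cos l\Omega=0$ for $l=1,\dots,n$, which proves (A). Under the assumptions of (B), $\tilde\rho$ is diagonal in the product basis, and the state is separable.

\subsection{Colinear pair velocities}

Now $\pi_l(\kappa)=P_l(2\kappa-1)=(-1)^lP_l(\cos\Omega)$, where $P_l$ is the Legendre polynomial. We have $D_{mm'}=e^{-i(m-m')\varphi}d_{mm'}(\Omega)$, with $\varphi$ fixed by the azimuth of ${\bf a}$. The symmetry $d_{m',-m}=d_{m,-m'}$ and Eq.~(\ref{pt}) give
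\[
\langle m,-m|\tilde\rho|m',-m'\rangle=N^{-1}\,\E\,d_{m,-m'}^2 .
\]
Take $|u_l\rangle=\sum_m(\hat T_{l0})_{mm}|m,-m\rangle$. Since $(\hat T_{l0})_{-m,-m}=(-1)^l(\hat T_{l0})_{mm}$,
\begin{equation}
\langle u_l|\tilde\rho|u_l\rangle
=\frac{(-1)^l}{N}\,\E\,\tr(\hat T_{l0}\hat D\hat T_{l0}\hat D^\dagger)
=\frac1N\,\E\,P_l(2\kappa-1).
\end{equation}
This proves (A).

To obtain (B), we average (\ref{rho}) over $\varphi$:
\begin{equation}\label{ax}
\langle m_1m_2|\hat\rho|m_1'm_2'\rangle
=\frac{(-1)^{m_2-m_2'}}{N}\,\delta_{m_1+m_2,\,m_1'+m_2'}\;\E\,[ff'],
\end{equation}
where $f=d_{m_1,-m_2}(\Omega)$ and $f'=d_{m_1',-m_2'}(\Omega)$. Put $p=|m_1+m_2|$, $q=|m_1-m_2|$ and $\nu=s-(p+q)/2$. Then
\[
f=\epsilon\sqrt{\frac{\nu!\,(\nu+p+q)!}{(\nu+p)!\,(\nu+q)!}}\;
\kappa^{p/2}(1-\kappa)^{q/2}P_\nu^{(p,q)}(1-2\kappa),
\]
where the sign $\epsilon$ depends only on $m_1+m_2$. As a polynomial in $1-\kappa$, the Jacobi factor has the leading coefficient $\binom n\nu$. Consequently
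\[
f=\epsilon\,\kappa^{p/2}(1-\kappa)^{q/2}\big[A(1-\kappa)^\nu+\text{lower powers}\big],
\]
\[
A=e^{h_{m_1}+h_{m_2}},\qquad h_m=\frac12\ln\binom{n}{s+m}.
\]

The function $f'$ has the same $p$ and $\epsilon$. By symmetry we may suppose that $q'=q+2r$ with an integer $r\ge0$, so that $\nu'=\nu-r$. Then $f'$ has the same form as $f$, with the same $q$ and $\nu$, but with the coefficient $A'=e^{h_{m_1'}+h_{m_2'}}$. In particular, $ff'$ is a polynomial in $\kappa$ of degree $p+q+2\nu=n$. Under the assumptions of (B), its average is therefore its integral over $0\le\kappa\le1$.

The difference $f'-(A'/A)f$ is $\kappa^{p/2}(1-\kappa)^{q/2}$ times a polynomial of degree less than $\nu$, and so it is orthogonal to $f$. The integrals of $f^2$ and $f'^2$ both equal $1/N$. Thus $\E[ff']=A'/(NA)$, and the Cauchy--Schwarz inequality shows that $A'\le A$. In a form valid for either order of $q$ and $q'$,
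\begin{equation}\label{overlap}
\E\,[ff']=\frac1N\exp\big(-|h_{m_1}+h_{m_2}-h_{m_1'}-h_{m_2'}|\big).
\end{equation}

The function $e^{-|u|}$ is the Fourier transform of the Cauchy distribution. Introduce the unit vectors with components
\[
\chi_m=N^{-1/2}e^{i(m\phi+\xi h_m)},\qquad \chi'_m=(-1)^{s+m}\chi_m .
\]
Equations (\ref{ax}) and (\ref{overlap}) then say precisely that
\begin{equation}\label{cauchy}
\hat\rho=\int_0^{2\pi}\frac{d\phi}{2\pi}\int_{-\infty}^{\infty}\frac{d\xi}{\pi(1+\xi^2)}\;
|\chi\rangle\langle\chi|\otimes|\chi'\rangle\langle\chi'| .
\end{equation}
This is a mixture of product states, which proves (B).

\subsection{Arbitrary pair velocities}

The two-spin operators commuting with all common rotations are spanned by the mutually orthogonal Hermitian operators
\[
\hat Q_L=\frac{N}{2L+1}\sum_M\hat T_{LM}\otimes\hat T_{LM}^\dagger,\qquad L=0,\dots,n .
\]
The sum $\sum_M\tr(\hat D^\dagger\hat T_{LM}\hat D\hat T_{LM}^\dagger)$ is the character of rank $L$. Hence (\ref{pt}) gives, for any ensemble, $\tr(\tilde\rho\,\hat Q_L)=\E\,R_L(\kappa)$, where
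\begin{equation}\label{R}
R_L(\kappa)=\frac{\sin[(2L+1)\Omega/2]}{(2L+1)\sin(\Omega/2)}
={}_2F_1\big(-L,L+1;\tfrac32;\kappa\big).
\end{equation}

Let $|{\bf e}\rangle$ be the coherent state with spin projection $s$ on the unit vector ${\bf e}$, and put $y=(1-{\bf e}_1{\bf e}_2)/2$. The addition theorem for spherical harmonics gives
\begin{equation}\label{coh}
\langle{\bf e}_1{\bf e}_2|\hat Q_L|{\bf e}_1{\bf e}_2\rangle=\lambda_LP_L(1-2y).
\end{equation}
The constants $\lambda_L$ are fixed by the identity $\sum_L(2L+1)\hat Q_L=N\hat F$, since the mean value of $\hat F$ in this state is $(1-y)^n$:
\begin{equation}\label{lam}
\begin{aligned}
\lambda_L&=N\int_0^1(1-y)^nP_L(1-2y)\,dy\\
&={}_2F_1(-L,L+1;n+2;1)=\frac{n!\,(n+1)!}{(n-L)!\,(n+L+1)!}.
\end{aligned}
\end{equation}

Under the assumptions of (B) we have $\E\,\kappa^j=(3/2)_j/(n+2)_j$ for $j\le n$, where $(a)_j$ is the rising factorial. Termwise averaging of (\ref{R}) gives $\E\,R_L=\lambda_L$. Moreover, $\tilde\rho$ is rotationally invariant. The mixture of product states
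\[
\int\frac{d^2{\bf e}}{4\pi}\,|{\bf e}\,{\bf e}\rangle\langle{\bf e}\,{\bf e}|,
\]
familiar from the theory of invariant states \cite{bre}, is also invariant. By (\ref{coh}) it has the same mean values of all $\hat Q_L$. The two operators therefore coincide, which proves (B).

To prove (A), we construct a nonnegative operator whose mean value in $\tilde\rho$ is proportional to $\E\,\pi_l$. Let $1\le l\le n$. The polynomial $\pi_l$ is a positive multiple of
\begin{equation}\label{conn}
(-1)^l\,{}_2F_1\big(-l,l+n+1;\tfrac32;\kappa\big)=\sum_{L=0}^lB_{lL}R_L(\kappa),
\end{equation}
\[
B_{lL}=(-1)^L(2L+1)\,\frac{l!\,(l+n+1)_L\,(n)_{l-L}}{(l-L)!\,(l+L+1)!}.
\]
This is the connection formula for Jacobi polynomials with one parameter changed \cite{aar}. It follows by inserting the inversion formula
\[
\kappa^j=\Big(\frac32\Big)_j\sum_{L=0}^j\frac{(-1)^L(2L+1)\,j!}{(j-L)!\,(j+L+1)!}\,R_L(\kappa)
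\]
on the left and summing over $j$ by the Chu--Vandermonde identity. Thus, for
\[
\hat H_l=\sum_{L=0}^lB_{lL}\hat Q_L,
\]
the number $\tr(\tilde\rho\hat H_l)$ is a positive multiple of $\E\,\pi_l(\kappa)$. It remains to show that $\hat H_l\ge0$.

Expanding the Legendre polynomials in (\ref{coh}) in powers of $y$, we find
\begin{equation}\label{hus}
\langle{\bf e}_1{\bf e}_2|\hat H_l|{\bf e}_1{\bf e}_2\rangle=\sum_{j=0}^l\frac{C_{lj}}{(j!)^2}\,y^j,\qquad
C_{lj}=(-1)^j\sum_{L=j}^lB_{lL}\lambda_L\frac{(L+j)!}{(L-j)!}.
\end{equation}
Put $L=j+i$ and
\[
a=2j+1,\qquad b=l+n+1+j,\qquad c=j-n,\qquad J=l-j .
\]
The term $L=j$ of $C_{lj}$ equals
\[
\frac{(2j+1)!\;l!\,(l+n+1)_j\,(n)_{l-j}\,\lambda_j}{(l-j)!\,(l+j+1)!}>0 .
\]
After division by this term, $C_{lj}$ becomes the left-hand side of Dougall's terminating ${}_5F_4$ summation \cite{aar}:
\begin{multline*}
\sum_{i=0}^J\frac{a+2i}{a}\,
\frac{(a)_i(b)_i(c)_i(-J)_i}{i!\,(1+a-b)_i(1+a-c)_i(1+a+J)_i}\\
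=\frac{(1+a)_J\,(1+a-b-c)_J}{(1+a-b)_J\,(1+a-c)_J}.
\end{multline*}
Here $(1+a-b)_J=(-1)^J(n)_J$ and $(1+a-b-c)_J=(1-l)_{l-j}$. The latter vanishes for $j=0$ and equals $(-1)^J(l-1)!/(j-1)!$ for $j\ge1$. The signs cancel, and we obtain $C_{l0}=0$ and
\begin{equation}\label{Cpos}
C_{lj}=\binom{l-1}{j-1}\frac{l!\,(l+n+1)_j\;n!\,(n+1)!}{(n-j)!\,(n+l+1)!}>0,
\qquad 1\le j\le l .
\end{equation}

Now represent each spin $s$ as the symmetric subspace of $n$ spins 1/2. Let $\hat F_i$ exchange the $i$-th constituents of the two particles. Denote by $\hat A_j$ the nonnegative operator $\prod_{i=1}^j(1-\hat F_i)$, projected on both sides onto the product of the symmetric subspaces. A coherent state is a product of identical constituents, so $\langle{\bf e}_1{\bf e}_2|\hat A_j|{\bf e}_1{\bf e}_2\rangle=y^j$.

The projectors $|{\bf e}\rangle\langle{\bf e}|$ span all one-spin operators. A two-spin operator is therefore determined by its mean values in the states $|{\bf e}_1{\bf e}_2\rangle$. It follows from (\ref{hus}) and (\ref{Cpos}) that
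\begin{equation}
\hat H_l=\sum_{j=1}^l\frac{C_{lj}}{(j!)^2}\,\hat A_j\ge0 .
\end{equation}
This completes the proof of (A). No symmetry of the ensemble was needed for it.

\section{Critical invariant mass}

By Eq.~(\ref{tau}), the mass (\ref{main}) is the value of $W$ at which $\tau=x_*$.

\subsection{Entanglement up to the critical mass}

We combine the inequalities (A) by the Christoffel--Darboux method, as is done in the linear programming bounds of coding theory \cite{mrrw,lev}. One known fact is needed. For $\alpha\ge\beta>-1$ and $\alpha+\beta+1\ge0$, every product $G_iG_j$ is a combination of the polynomials $G_r$ with nonnegative coefficients. This was proved by Szwarc \cite{szw}; see Ref.~\cite{kah} for the full parameter range. All three pairs (\ref{ab}) satisfy these conditions.

Suppose that $W\le W_*$ for all pairs of an ensemble, and that $\tilde\rho\ge0$. By Section 2, $x=\sqrt\kappa$ satisfies $0\le x<x_*$ for every pair. By (A), $\E\,G_{2l}(x)\ge0$ for $l\le n$.

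The zeros of consecutive orthogonal polynomials interlace, so $G_i(x_*)>0$ for $i\le n$. The Christoffel--Darboux formula \cite{sze} gives
\[
K(x)\equiv\sum_{i=0}^nG_i(x_*)G_i(x)=c_0\,\frac{G_{n+1}(x)}{x-x_*},\qquad c_0>0 .
\]
Using the parity of $G_{n+1}$, we form
\begin{equation}\label{U}
U(x)=G_{n+1}(x)\big[K(x)+(-1)^{n+1}K(-x)\big]
=2c_0x_*\,\frac{G_{n+1}^2(x)}{x^2-x_*^2}.
\end{equation}
The square bracket is a nonnegative combination of the $G_i$. Hence $U$, an even polynomial of degree $2n$, is a nonnegative combination of $G_0,G_2,\dots,G_{2n}$. This gives $\E\,U\ge0$.

On the other hand, $U\le0$ on $[0,x_*)$. So $G_{n+1}(x)=0$ with probability one. At such points $K(x)=K(-x)=0$, because $x\ne\pm x_*$. But
\[
\frac12\,\E\,[K(x)+K(-x)]=1+\sum_{1\le l\le n/2}G_{2l}(x_*)\,\E\,G_{2l}(x)\ge1 ,
\]
which is a contradiction. Thus $\tilde\rho$ has a negative eigenvalue.

\subsection{Separable ensembles above the critical mass}

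The Gauss quadrature for $\mu$ has the $n+1$ zeros $x_i$ of $G_{n+1}$ as its nodes. Its weights
\[
p_i=\Big[\sum_{j=0}^nG_j^2(x_i)\Big]^{-1}
\]
are positive, and it is exact for polynomials of degree up to $2n+1$ \cite{sze}. If $\kappa$ takes the values $x_i^2$ with the probabilities $p_i$, then $\E\,\pi_l(\kappa)=0$ for $l=1,\dots,n$.

Fix any $W>W_*$, so that $\tau>x_*$. Choose a speed $v<1$ for which the right-hand side of (\ref{range}) is at least $x_*$. Then there are angles $\theta_i$ with $\kappa(\theta_i)=x_i^2$. Take $\theta=\theta_i$ with probability $p_i$, and choose the remaining angles independently of $i$, as follows.
\begin{itemize}
\item[I.] The vector ${\bf v}$ is fixed in the $xy$ plane, and ${\bf k}$ lies in this plane on either side of ${\bf v}$ with equal probability.
\item[II.] The vector ${\bf v}$ is fixed along $z$, and the azimuth of ${\bf k}$ is uniform.
\item[III.] The direction of ${\bf v}$ is isotropic, and the azimuth of ${\bf k}$ around ${\bf v}$ is uniform.
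\end{itemize}
The assumptions of (B) hold, so $\hat\rho$ is separable. In the classes I and II this is the result of a single boost applied to an ensemble whose c.m.s.\ spin state is the pure singlet.

We have thus proved the main result.

\medskip\noindent
\emph{Let the spin $s\ge1/2$, the masses $M_1,M_2>0$ and one of the classes I--III be given, and let $W_*$ be defined by Eqs.~(\ref{main}), (\ref{ab}) and (\ref{G}). Every ensemble of this class with $W\le W_*$ for all pairs has an entangled laboratory spin state, whose partial transpose has a negative eigenvalue. For every $W>W_*$ there is an ensemble of this class, with the invariant mass $W$ for all pairs, whose laboratory spin state is separable.}

\medskip
The condition $W\le W_*$ is Lorentz invariant. With the class III value of $W_*$ it therefore guarantees entanglement \underline{in every frame} for any ensemble. With the class II value it does so for any ensemble having a definite c.m.s.

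The discreteness of the above distributions is not essential for the sharpness of the class III threshold. Fix $W_0>W_*$, with the corresponding $\tau_0>x_*$. Consider the rotationally invariant probability densities in the two laboratory momenta which are supported in $W<W_0$. Their moment vectors $(\E\kappa,\dots,\E\kappa^n)$ form a convex set. By Section 2, its closure is the convex hull of the curve $(\kappa,\dots,\kappa^n)$, $0\le\kappa\le\tau_0^2$.

The moment vector of the quadrature is an interior point of this hull. Otherwise a nonzero polynomial $V(\kappa)$ of degree at most $n$ would be nonnegative on $[0,\tau_0^2]$ and vanish at all $x_i^2$. Then $V(x^2)$ would have $n+1$ double zeros and degree at most $2n$, which is impossible. A convex set in $\mathbb R^n$ contains the interior of its closure, so one of the densities satisfies (B). Its square root is a normalizable wave packet with a separable spin state.

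Note also that a map $\hat X\mapsto\E[\hat D\hat X\hat D^\dagger]$ which makes the maximally entangled state $|0\rangle$ separable does the same to every state \cite{hsr}. The distributions constructed here therefore disentangle every rotationally invariant c.m.s.\ state as well.

\section{Dependence of the critical mass on the spin}

For equal masses $M$, Eq.~(\ref{main}) reads $W_*=2M/\sqrt{1-x_*^2}$. For $s\le2$ the zeros follow from linear or quadratic equations for $x^2$:
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|cc|cc|cc}
 &\multicolumn{2}{c|}{class I}&\multicolumn{2}{c|}{class II}&\multicolumn{2}{c}{class III}\\
$s$&$x_*^2$&$W_*/M$&$x_*^2$&$W_*/M$&$x_*^2$&$W_*/M$\\ \hline
$1/2$&$\frac12$&2.83&$\frac12$&2.83&$\frac12$&2.83\\
$1$&$\frac34$&4&$\frac23$&3.46&$\frac12$&2.83\\
$3/2$&$\frac{2+\sqrt2}{4}$&5.23&$\frac{3+\sqrt3}{6}$&4.35&$\frac{10+\sqrt{30}}{28}$&2.99\\
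$2$&$\frac{5+\sqrt5}{8}$&6.47&$\frac{6+\sqrt6}{10}$&5.08&$\frac{28+\sqrt{154}}{72}$&3.02
\end{tabular}
\end{center}

\subsection{Coplanar momenta and colinear pair velocities}

In class I, $G_{n+1}$ is proportional to the Chebyshev polynomial of the first kind. Hence $x_*=\cos[\pi/(4s+2)]$ and
\begin{equation}
W_*=\frac{2M}{\sin[\pi/(4s+2)]}\sim\frac{8s}{\pi}\,M\qquad(s\to\infty).
\end{equation}

In class II, $2x_*^2-1=\cos\vartheta$ is the largest zero of $P_{s+1/2}$ for half-integer $s$, and of $P_s^{(0,1)}$ for integer $s$. The Mehler--Heine formula \cite{sze} gives $s\vartheta\to j_0$, where $j_0\approx2.405$ is the first positive zero of the Bessel function $J_0$. Thus
\begin{equation}
W_*=\frac{2M}{\sin(\vartheta/2)}\sim\frac{4s}{j_0}\,M\qquad(s\to\infty).
\end{equation}

\subsection{Arbitrary pair velocities}

In class III the critical mass stays bounded. For a lower bound we use the exactness of the Gauss quadrature:
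\[
x_*^2\ge\frac{\int x^{2n}d\mu}{\int x^{2n-2}d\mu}=\frac{n+1/2}{2n+1}=\frac12 .
\]

For an upper bound we use the recurrence $\bar G_{j+1}=x\bar G_j-r_j\bar G_{j-1}$ for the monic polynomials \cite{chi}. In the present case
\[
r_j=(1-g_{j-1})g_j,\qquad
g_j=\frac{j}{2(j+n+1)}\ \ (j\text{ even}),\qquad
g_j=\frac{j+2}{2(j+n+1)}\ \ (j\text{ odd}).
\]
The number $x_*$ is the largest eigenvalue of the symmetric tridiagonal matrix $\mathcal J$ with zero diagonal and off-diagonal elements $\sqrt{r_1},\dots,\sqrt{r_n}$. The values $\bar G_j(x)$ are the leading principal minors of $x-\mathcal J$.

Put $x_0=\sqrt3/2$ and $e_j=\bar G_j(x_0)/[x_0\bar G_{j-1}(x_0)]$, so that
\[
e_1=1,\qquad e_{j+1}=1-\frac{4r_j}{3e_j}.
\]
By Sylvester's criterion, $x_*<x_0$ if $e_1,\dots,e_{n+1}$ are all positive. The case $n=1$ is contained in the table, so let $n\ge2$. Then all $g_j<1/2$.

If $e_j\ge1-2g_{j-1}$ and $g_{j-1}\le1/4$, then $e_j\ge\frac23(1-g_{j-1})$, and hence $e_{j+1}\ge1-2g_j$. The inequality $g_j\le1/4$ holds for even $j\le n+1$ and for odd $j\le n-3$. By induction, $e_j\ge1-2g_{j-1}>0$ up to $j=n$ for even $n$, and up to $j=n-1$ for odd $n$.

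For even $n$ this gives
\[
e_n\ge\frac{n-1}{2n}\ge\frac14>\frac{3n-1}{6(2n+1)}=\frac43\,r_n .
\]
For odd $n$ we have $e_{n-1}\ge(n-1)/(2n-1)$, and one more step gives
\[
e_n\ge\frac{3n+2}{6n}>\frac{(3n+1)(n+2)}{6n(2n+1)}=\frac43\,r_n .
\]
In both cases $e_{n+1}>0$, so $x_*^2<3/4$.

Finally, $r_{n-i}\to3/16$ as $n\to\infty$ with $i$ fixed. The last $\ell\times\ell$ principal block of $\mathcal J$ then shows that $\liminf x_*\ge x_0\cos[\pi/(\ell+1)]$ for every $\ell$. Hence $x_*\to x_0$. In terms of the critical relative Lorentz factor $\gamma_*=(1+x_*^2)/(1-x_*^2)$, which does not depend on the masses, we obtain
\begin{equation}
3\le\gamma_*<7\quad\text{for all }s,\qquad \lim_{s\to\infty}\gamma_*=7 .
\end{equation}
For equal masses this means $2\sqrt2\,M\le W_*<4M$ and $W_*\to4M$.

\section{Summary}

1. For arbitrary masses, the mixing factor $\kappa$ of a pair takes, in different frames, exactly the values from zero up to, but not including, the invariant $(\gamma_{12}-1)/(\gamma_{12}+1)$.

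\medskip\noindent
2. For an ensemble of spin-$s$ singlet pairs, a nonnegative partial transpose implies $2s$ inequalities for the moments of $\kappa$. When they all become equalities and the rotation axis is uniformly distributed, the state is separable, with an explicit decomposition into product states.

\medskip\noindent
3. These two facts determine the critical invariant mass (\ref{main}) exactly, for every spin and for each of the three classes of momentum distributions. Up to this mass the spins are always entangled. Above it, suitable distributions disentangle them completely, although other distributions need not do so.

\medskip\noindent
4. For equal masses and pair velocities along one axis, the critical mass grows as $4sM/j_0$. For unrestricted pair velocities it is bounded uniformly in the spin: singlet pairs with $W\le2\sqrt2\,M$ are entangled in every frame for all $s$, whereas at $W=4M$ a separable ensemble exists for all $s$. Neither constant can be improved.

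\end{document}
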